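\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vmax}{\bar{v}}
\newcommand{\aGSP}{$\alpha$-GSP\xspace}
\newcommand{\aVCG}{$\alpha$-VCG\xspace}
\newcommand{\aGFP}{$\alpha$-GFP\xspace}

\begin{document}

\title{Averaging Explains the Robustness of\\ Non-Truthful Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A position auction is misspecified if its payments are computed from inaccurate estimates of the qualities of the positions. D\"utting, Fischer, and Parkes proved that whenever the misspecified VCG mechanism has an efficient equilibrium, so do the generalized second-price mechanism under complete information and the generalized first-price mechanism under incomplete information. We give short, self-contained proofs of both statements. For incomplete information, which is the harder case, the first-price equilibrium is obtained as a running average of the VCG equilibrium, and it is increasing because a running average of an increasing function is increasing. Neither equilibrium has to be computed, and the value distribution need not be differentiable.

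\medskip
\noindent\emph{Keywords:} Position auctions; Misspecification; VCG mechanism; First-price auctions
\end{abstract}

\section{Introduction}

The Vickrey-Clarke-Groves (VCG) mechanism is truthful only if bidders can express their valuations in the language it offers them. D\"utting, Fischer, and Parkes~\cite{DFP} showed that in position auctions an error in this language can leave the mechanism without any efficient equilibrium, and that two familiar non-truthful mechanisms tolerate every error that the VCG mechanism tolerates, and more. Their proof for incomplete information is a long calculation. The purpose of this paper is to replace it with a short argument that also shows why the result holds.

\subsection{The Model}

In the model of Edelman, Ostrovsky, and Schwarz~\cite{EOS} and Varian~\cite{Varian}, $n$ bidders compete for $k$ positions, and position~$j$ is worth $\beta_jv_i$ to bidder~$i$. Each bidder submits one number, and positions are handed out in order of these numbers. The bidders know the qualities~$\beta$, but the auctioneer has only an estimate~$\alpha$ and uses it to compute payments. This gives rise to misspecified versions of the VCG, generalized second-price (GSP), and generalized first-price (GFP) mechanisms. The question is which of them still has an equilibrium that orders the bidders by value.

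\subsection{Results}

We reprove both theorems of~\cite{DFP}: an efficient equilibrium of the VCG mechanism implies one of the GSP mechanism under complete information (Theorem~\ref{thm:complete}), and one of the GFP mechanism under incomplete information (Theorem~\ref{thm:incomplete}). Each is preceded by a small example showing that the converse fails.

The main simplification concerns Theorem~\ref{thm:incomplete}. The original proof derives a candidate bidding function for each mechanism from Myerson's characterization~\cite{Myerson}, which for the VCG mechanism takes several pages of binomial identities. It then evaluates two derivatives of the GFP candidate at zero and compares the candidates at critical points. We instead start from an arbitrary efficient VCG equilibrium~$b$ and let a bidder with value~$v$ bid
\[
  c(v)=\E[\,b(T)\mid T\le v\,]
\]
in the GFP mechanism, where $T$ is a randomly chosen order statistic of the other bidders' values. Imitating a given value then brings the same position and the same expected payment in both mechanisms, so incentives carry over. None of the steps listed above is needed, and neither is the assumption in~\cite{DFP} that the distribution function has three bounded derivatives.

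For Theorem~\ref{thm:complete} the gain is more modest. The original proof recursively constructs an extremal VCG equilibrium, shows by a case distinction that it is envy-free, and converts its payments into GSP bids. We keep the conversion, but obtain envy-free prices directly from a one-line formula.

\subsection{Related Work}

The two theorems and Corollary~\ref{cor:core} are due to D\"utting, Fischer, and Parkes~\cite{DFP}, who build on an observation of Milgrom~\cite{Milgrom}. Our comparisons refer to the arXiv text. The abstract of the journal version~\cite{DFPjournal} describes the same route, through equilibrium polytopes and candidate bidding functions. We know of no other proof.

Our ingredients are standard, and the contribution is their use to transfer an unknown equilibrium from one misspecified mechanism to another. Dividing VCG payments by qualities to obtain GSP bids, and checking envy-freeness between neighbors only, go back to~\cite{EOS,Varian} for $\alpha=\beta$ and are used in~\cite{DFP} for general~$\alpha$. The formula for~$c$ is modeled on the textbook equilibrium of the first-price auction, in which one bids the expected highest competing value conditional on winning~\cite{Krishna}. The random order statistic comes from the well-known view of a position auction as a mixture of multi-unit auctions; see for example~\cite{CHN,HHT}.

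The monotonicity of~$c$ has close relatives as well. Hartline et al.~\cite{HJNZ} note that the payment per unit of allocation in a truthful mechanism increases with the value, and our step is the same fact with VCG bids in the role of values. It can also be read as an integrated form of the monotone l'Hospital rule~\cite{AVV}, applied to the observation in~\cite{DFP} that the two candidate functions have the form $A/B$ and $A'/B'$. The proofs below do not rely on any of these results.

\section{Preliminaries}
\label{sec:prelim}

There are $k$ positions and $n\ge k$ bidders. The true qualities $\beta\in\R^k$ and the estimates $\alpha\in\R^k$ are positive and non-increasing. We set $\alpha_j=\beta_j=0$ for $j>k$, and say that a bidder ranked $j$th holds position~$j$ even if $j>k$. Write
\[
  d_j=\alpha_j-\alpha_{j+1}\ge0 \qquad\text{and}\qquad e_j=\beta_j-\beta_{j+1}\ge0,
\]
so that $\alpha_s=\sum_{j=s}^n d_j$ and $\beta_s=\sum_{j=s}^n e_j$. Values and bids are non-negative, and a bidder with value~$v$ who holds position~$s$ has utility $\beta_sv$ minus its payment. Let $b_{(1)}\ge\dots\ge b_{(n)}$ be the sorted bids and $b_{(n+1)}=0$. The holder of position~$s$ pays
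\[
  \sum_{j=s}^n d_j\,b_{(j+1)}, \qquad \alpha_s\,b_{(s+1)}, \qquad\text{or}\qquad \alpha_s\,b_{(s)}
\]
in the \aVCG, \aGSP, or \aGFP mechanism, respectively.

Under \emph{complete information} the values $v_1\ge\dots\ge v_n$ are commonly known. An \emph{efficient Nash equilibrium} is a bid profile $b_1\ge\dots\ge b_n$, with bidder~$i$ in position~$i$, such that no bidder gains by moving to another position while the other bids stay fixed. This is the system of inequalities for which the theorem is proved in~\cite[Section~3.2]{DFP}. For distinct bids it is the usual Nash condition, and for equal bids it implies the usual condition when ties favor the lower index.\footnote{The preliminaries of~\cite{DFP} ask for distinct bids when values are distinct, but the proof there allows ties, and it has to. For $\alpha=\beta=(1,1)$ and $v=(3,2,1)$, truthful bidding is an equilibrium of the \aVCG mechanism. In the \aGSP mechanism with distinct bids, however, the top bidder always gains by moving down one position.}

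Under \emph{incomplete information} the values are drawn independently from a continuous distribution with support $[0,\vmax]$. A bidding function~$b$ is a \emph{Bayes-Nash equilibrium} if, for every~$v$, the bid $b(v)$ maximizes the expected utility of a bidder with value~$v$ whose opponents all use~$b$. It is \emph{efficient} if it is increasing almost everywhere, that is, strictly increasing on a set of probability one.

One \emph{trivial case} needs a convention. If $n=k$ and both $\alpha$ and~$\beta$ are constant, then all assignments have the same welfare, and the only equilibrium of the \aGFP mechanism is to bid zero. We count this equilibrium as efficient. Without this convention the theorem would fail in the trivial case, here as in~\cite{DFP}.

\section{Complete Information}
\label{sec:complete}

We first give an instance that separates the \aGSP and \aVCG mechanisms, and then show that no instance separates them in the other direction.

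\subsection{Three Positions and Three Bidders}

Let $\beta=(3,2,1)$, $\alpha=(4,2,1)$, and $v=(11,8,6)$. In the \aVCG mechanism, bidder~$1$ stays out of position~$2$ only if $2b_2\le11$, and bidder~$3$ stays out of it only if $b_2\ge6$. Hence there is no efficient equilibrium.

In the \aGSP mechanism the bids $(5,4,3)$ lead to prices $(16,6,0)$. At these prices the three positions give utilities $(17,16,11)$ to bidder~$1$, $(8,10,8)$ to bidder~$2$, and $(2,6,6)$ to bidder~$3$. A bidder who moves to another position pays at least its current price, so the bids form an efficient equilibrium.

\subsection{The General Case}

\begin{theorem}[\cite{DFP}]\label{thm:complete}
For all $\alpha$, $\beta$, and $v$, if the \aVCG mechanism has an efficient Nash equilibrium, then so does the \aGSP mechanism.
\end{theorem}

We look for the right price difference between positions $j$ and $j+1$. A difference in $[e_jv_{j+1},e_jv_j]$ will prevent envy, and a difference in $[d_jb_{j+1},d_jb_j]$ will keep the new bids in order. The equilibrium conditions for~$b$ say that these two intervals meet.

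\begin{proof}
Let $b$ be an efficient equilibrium of the \aVCG mechanism, and put $v_{n+1}=b_{n+1}=0$. Bidder~$j$ does not gain by moving down one position and bidder~$j+1$ does not gain by moving up one, so
\[
  d_jb_{j+1}\le e_jv_j \qquad\text{and}\qquad e_jv_{j+1}\le d_jb_j .
\]
Both inequalities are trivial for $j=n$. Thus $q_j=\max\{d_jb_{j+1},\,e_jv_{j+1}\}$ satisfies
\begin{equation}\label{eq:q}
  d_jb_{j+1}\le q_j\le d_jb_j \qquad\text{and}\qquad e_jv_{j+1}\le q_j\le e_jv_j
\end{equation}
for $1\le j\le n$. Define prices $p_s=\sum_{j=s}^nq_j$, which vanish for $s>k$. Define bids by $c_1=b_1$, by $c_{s+1}=p_s/\alpha_s$ for $s\le k$, and by $c_{s+1}=0$ for $s>k$. Note that $c_{n+1}=0$, because $q_n=0$.

These bids are in order. For $s\le k$, the first half of~\eqref{eq:q} gives $p_s\le\sum_{j\ge s}d_jb_s=\alpha_sb_s$, that is, $c_{s+1}\le b_s$. In particular $c_2\le c_1$, and for $2\le s\le k$,
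\[
  \alpha_{s-1}c_s=q_{s-1}+\alpha_sc_{s+1}\ge d_{s-1}b_s+\alpha_sc_{s+1}\ge\alpha_{s-1}c_{s+1}.
\]

The \aGSP mechanism therefore charges $\alpha_sc_{s+1}=p_s$ for position~$s$. A bidder who moves down to~$s$ pays~$p_s$, and one who moves up to~$s$ pays $\alpha_sc_s\ge p_s$. The utility of bidder~$i$ in position~$s$ is thus at most
\[
  \beta_sv_i-p_s=\sum_{j=s}^n(e_jv_i-q_j),
\]
with equality for $s=i$. By the second half of~\eqref{eq:q}, the terms with $j\ge i$ are non-negative and those with $j<i$ are non-positive. The sum is therefore largest for $s=i$.
\end{proof}

The \emph{bidder-optimal core outcome} is the efficient assignment with price $\sum_{j\ge s}e_jv_{j+1}$ for position~$s$. If $b$ produces this outcome, then $d_jb_{j+1}=e_jv_{j+1}=q_j$ for all~$j$, so $c$ produces it too.

\begin{corollary}[\cite{DFP}]\label{cor:core}
If the bidder-optimal core outcome arises in a Nash equilibrium of the \aVCG mechanism, then it arises in a Nash equilibrium of the \aGSP mechanism.
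\end{corollary}

\section{Incomplete Information}
\label{sec:incomplete}

We now compare the \aVCG and \aGFP mechanisms. The example below separates them, and it is chosen so that the averaging behind the general proof is plain to see.

\subsection{Two Positions and Three Bidders}

Let $\alpha=(2,1)$ and $\beta=(5,4)$, and let three values be uniform on $[0,1]$. For each opponent it outbids, a bidder pays that opponent's bid in the \aVCG mechanism and its own bid in the \aGFP mechanism. Suppose that increasing functions $b$ and~$c$ are used in the two mechanisms. A bidder who imitates value~$z$ then receives expected quality $8z-3z^2$ in both, and its expected payments are $2\int_0^zb(t)\,dt$ and $2z\,c(z)$. These agree when $c(z)$ is the average of~$b$ over $[0,z]$.

In an efficient equilibrium of the \aVCG mechanism, the first-order condition at $z=v$ forces $b(v)=4v-3v^2$ almost everywhere. This function decreases for $v>2/3$, so no such equilibrium exists. Its running average $c(z)=2z-z^2$ is nevertheless strictly increasing on $[0,1]$. In the \aGFP mechanism, the utility $v(8z-3z^2)-2z\,c(z)$ has derivative $(v-z)(8-6z)$ in~$z$, and bids above $c(1)$ only add cost. Hence $c$ is an efficient equilibrium.

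\subsection{The General Case}

\begin{theorem}[\cite{DFP}]\label{thm:incomplete}
For all $\alpha$ and $\beta$ and every continuous value distribution with support $[0,\vmax]$, if the \aVCG mechanism has an efficient Bayes-Nash equilibrium, then so does the \aGFP mechanism.
\end{theorem}

The only change from the example is the distribution with respect to which we average. Fix a bidder, let $Y_1\ge\dots\ge Y_{n-1}$ be the values of its opponents, and put $Y_n=0$. Draw $J\in\{1,\dots,n\}$ independently with $\Pr[J=j]=d_j/\alpha_1$, and let
\[
  T=Y_J .
\]
Say that a bid \emph{acts as}~$z$ if it almost surely outranks exactly those opponents whose values are at most~$z$. Such a bid obtains position~$j$ or better exactly when $Y_j\le z$. In either mechanism, the expected true quality it obtains is therefore
\[
  X(z)=\sum_{j=1}^ne_j\Pr[Y_j\le z].
\]
Its expected payments are just as easy to describe.

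\begin{lemma}\label{lem:pay}
Suppose the opponents use a function~$b$ that is increasing almost everywhere and has $b(0)=0$. A bid~$x$ that acts as~$z$ has expected payment $\alpha_1\E[b(T)\one\{T\le z\}]$ in the \aVCG mechanism and $\alpha_1\,x\Pr[T\le z]$ in the \aGFP mechanism.
\end{lemma}
\begin{proof}
Let $s$ be the position obtained. Almost surely, $j\ge s$ holds exactly when $Y_j\le z$, and for such~$j$ the bid ranked $(j+1)$st is $b(Y_j)$. The two payments are thus $\sum_jd_j\,b(Y_j)\one\{Y_j\le z\}$ and $\sum_jd_j\,x\,\one\{Y_j\le z\}$. Take expectations and use $d_j=\alpha_1\Pr[J=j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
If $\alpha_1=\alpha_n$, then $n=k$ and the \aVCG mechanism charges nothing. Unless $\beta_1=\beta_n$, every bidder with a value in $(0,\vmax)$ would then gain by imitating a higher value, so we are in the trivial case of Section~\ref{sec:prelim}. Assume from now on that $\alpha_1>\alpha_n$. Then $\Pr[J<n]>0$, so $T$ falls into every non-degenerate subinterval of $[0,\vmax]$ with positive probability. Moreover, $T$ has no atom in $(0,\vmax]$.

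\emph{The VCG equilibrium.} Let $b$ be an equilibrium that is strictly increasing on a set $D\subseteq(0,\vmax]$ of probability one. Such a set is dense in $[0,\vmax]$. We use the equilibrium condition only for values in~$D$, so we may set $b(0)=0$, and $b$ is then strictly increasing on $D\cup\{0\}$. Write $P(z)=\alpha_1\E[b(T)\one\{T\le z\}]$. For $z\in D$ the bid $b(z)$ acts as~$z$, so by Lemma~\ref{lem:pay},
\begin{equation}\label{eq:ic}
  vX(v)-P(v)\ge vX(z)-P(z)
\end{equation}
for all $v,z\in D$. Since bidding zero is free, $P\le\beta_1\vmax$ on~$D$, and $b(T)$ is integrable. Thus $P$, like~$X$, is continuous on $[0,\vmax]$, and \eqref{eq:ic} holds for all $v,z\in[0,\vmax]$.

\emph{The GFP bids.} Define $c(0)=0$ and
\[
  c(z)=\E[\,b(T)\mid T\le z\,] \qquad\text{for } 0<z\le\vmax .
\]
This function is positive and continuous on $(0,\vmax]$. It is also strictly increasing: raising~$z$ adds to the average, with positive probability, values of $b(T)$ that exceed all those already included.

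\emph{The GFP equilibrium.} Let the opponents use~$c$ in the \aGFP mechanism. For every $z\in[0,\vmax]$ the bid $c(z)$ acts as~$z$, and by Lemma~\ref{lem:pay} its expected payment is
\[
  \alpha_1\,c(z)\Pr[T\le z]=P(z).
\]
It thus gives expected utility $vX(z)-P(z)$ to a bidder with value~$v$, and by~\eqref{eq:ic} the bid $c(v)$ is optimal within the range of~$c$. By continuity, a bid outside this range either exceeds $c(\vmax)$ and acts as~$\vmax$, or lies below $c(z)$ for all $z>0$ and acts as~$0$. It then obtains the same position as the lower bid $c(\vmax)$ or $c(0)$, and costs at least as much. Hence $c$ is an efficient equilibrium.
\end{proof}

The proof also accounts for the relationship between the two bidding functions that was found by calculation in~\cite{DFP}. With $B(z)=\alpha_1\Pr[T\le z]$ we have $P(z)=\int_{[0,z]}b\,dB$ and $c=P/B$. For smooth data this gives $b=P'/B'$, so the VCG bid is the marginal price of estimated quality and the GFP bid is its average price.

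\end{document}
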